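\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\cT}[1]{\textup{(T$_{#1}$)}}
\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}
\title[Lengths of closed geodesics and generic tori]{Lengths of closed geodesics and generic tori: a short proof of the Prasad--Rapinchuk theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper revisits the work \cite{PR14}, in which Prasad and Rapinchuk continued their study \cite{PR09} of length-commensurable locally symmetric spaces. Write $L(M)$ for the set of lengths of the closed geodesics of a Riemannian manifold $M$. Given $M_1$ and $M_2$, let $\cF_i\subset\R$ be the field generated by $L(M_i)$. The theme of \cite{PR14} is that two locally symmetric spaces with $\Q\cdot L(M_1)\ne\Q\cdot L(M_2)$ have, as a rule, very different lengths, in the sense that the condition
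\[
\cT{i}\qquad\qquad \trdeg(\cF_1\cF_2/\cF_{3-i})=\infty
\]
holds for some $i\in\{1,2\}$. This condition clearly implies the condition (N$_i$) of \cite{PR14}, which says that $L(M_i)\not\subset A\cdot\Q\cdot L(M_{3-i})$ for every finite $A\subset\R$. So we will speak only of \cT{i}. Our aim is to give short proofs of Theorems 1--5 of \cite{PR14}, the first of them in a sharper form.

The setting is as follows. For $i=1,2$, let $G_i$ be a connected absolutely almost simple real algebraic group with $G_i(\R)$ noncompact, and let $\Gamma_i\subset G_i(\R)$ be a finitely generated discrete torsion-free Zariski-dense subgroup. Let $M_i$ be the quotient by $\Gamma_i$ of the symmetric space of $G_i(\R)$, with the metric given by the Killing form. We denote by $w_i$ the order of the absolute Weyl group of $G_i$, and by $K_i$ the field generated by the traces $\Tr\Ad\gamma$, $\gamma\in\Gamma_i$.

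As in \cite{PR14}, \emph{all five theorems are conditional on Schanuel's conjecture}. It is used once, in Lemma \ref{L:Schanuel}.

\begin{main}\label{T:1}
If \cT{1} fails, then the degree $d=[K_1K_2:K_2]$ is finite and $w_1^{\,d}$ divides $w_2$. In particular, \cT{1} holds when $w_1>w_2$, and also when $w_1=w_2$ and $K_1\not\subset K_2$.
\end{main}

So if both \cT{1} and \cT{2} fail, then $w_1=w_2$ and $K_1=K_2$. The groups then have the same type, or have types $B_n$ and $C_n$. The next three theorems go through these possibilities for arithmetic subgroups.

\begin{main}\label{T:2}
Let $\Gamma_1,\Gamma_2$ be arithmetic, and let $G_1,G_2$ have the same type, other than $A_n$, $D_{2n+1}$ $(n>1)$ and $E_6$. If both \cT{1} and \cT{2} fail, then $M_1$ and $M_2$ are commensurable.
\end{main}

\begin{main}\label{T:3}
Let $\Gamma_1,\Gamma_2$ be arithmetic, with $K_1\ne\Q$ or $K_2\ne\Q$, and let $G_1,G_2$ have the same type $A_n$, $D_{2n+1}$ $(n>1)$ or $E_6$. If both \cT{1} and \cT{2} fail, then $\Q\cdot L(M_1)=\Q\cdot L(M_2)$.
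\end{main}

\begin{main}\label{T:4}
Let $\Gamma_1,\Gamma_2$ be arithmetic, and let $G_1,G_2$ have types $B_n,C_n$ respectively, with $n\geqslant3$. If both \cT{1} and \cT{2} fail, then
\[
\Q\cdot L(M_2)=\sqrt{\tfrac{2n+2}{2n-1}}\cdot\Q\cdot L(M_1).
\]
\end{main}

The last statement applies to every type.

\begin{main}\label{T:5}
Let $\Gamma_1,\Gamma_2$ be arithmetic and $w_1=w_2$. If $M_1$ is noncompact and $M_2$ is compact, then \cT{1} holds.
\end{main}

The proofs in \cite{PR14} go through a relation called weak containment and use arbitrarily large families of independent tori. The trace fields are compared by means of local degrees of splitting fields. The arithmetic case requires in addition a type-by-type local analysis for $A_n$, $D_n$ and $E_6$, together with the theorems of \cite{Ga} and \cite{GR}. We replace all this with two observations.

First, the square of a length is a \emph{sum of squares} of logarithms. Because of this, the failure of \cT{1} puts \emph{all} the logarithms coming from $\Gamma_1$ into the span of those coming from $\Gamma_2$, up to a finite-dimensional error. The error can be absorbed in a finite extension of the ground field. After that a single generic element is enough, and Theorem \ref{T:1} is a count of degrees (\S\S\ref{S:gen}--\ref{S:field}).

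Second, in the arithmetic case any torus can be approximated by a generic one. The generic torus is shared by the two groups, so it carries a cocycle twisting one group into the other. This cocycle automatically has the local properties needed to transfer the original torus (\S\S\ref{S:arith}--\ref{S:same}).

Several ingredients are not new, although we include their proofs. The results of \S\ref{S:gen}, and the method used there, are due to Prasad and Rapinchuk \cite{PR03}, \cite[\S3]{PR09}. Proposition \ref{P:key} and the treatment of roots in Proposition \ref{P:share} are variants of their Isogeny Theorem and its complement \cite[\S4]{PR09}. The idea of using several embeddings of the trace field at once appears, in $p$-adic form, in \cite[\S5]{PR09}. Pisolkar and Rajan \cite{PiR} use one element that is generic over a finite extension to compare composita of splitting fields. The device of maximizing a defect in Lemma \ref{L:Schanuel} is standard in the theory of exponential fields, cf.\ \cite{Zi}. Lemma \ref{L:Hasse} is essentially \cite[Theorem 9.6]{PR09}; see also \cite{Lee}. The argument for type $D_{2n}$ recovers what is needed from Garibaldi's theorem \cite{Ga}, and Lemma \ref{L:twins} does the same for the theorem of Garibaldi and Rapinchuk \cite{GR}. No result of \cite{PR14} is used.

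\medskip
\noindent{\bf Notations and conventions.} The absolute Galois group of a field $k$ is $\Gal(k)$. For a torus $T$ with character group $X(T)$ we put $V(T)=X(T)\otimes\Q$. The twist of a group $G$ by a cocycle, or a cohomology class, $\xi$ is ${}_\xi G$.

Passing to the adjoint group changes neither $M_i$ nor $K_i$, so we take $G_i$ adjoint. The field $K_i$ is finitely generated, and by Vinberg's theorem \cite{Vi} there is a $K_i$-form $\cG_i$ of $G_i$ with $\Gamma_i\subset\cG_i(K_i)$. For semi-simple $\gamma\in\Gamma_i$ put
\begin{equation}\label{E:length}
\lambda(\gamma)=\Big(\sum_\alpha(\log|\alpha(\gamma)|)^2\Big)^{1/2},
\end{equation}
where $\alpha$ runs over the roots of a maximal torus containing $\gamma$. If $\gamma\ne1$ then $\lambda(\gamma)>0$, since $\Gamma_i$ is discrete and torsion-free. By the standard description of closed geodesics \cite[8.4, 8.5]{PR09}, the set $\Q\cdot L(M_i)$ consists of the rational multiples of these numbers $\lambda(\gamma)$.

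\section{Existence of generic tori}\label{S:gen}

In this section $H$ is a semi-simple adjoint group that is split over a finitely generated field $E$ of characteristic zero, and $W$ is its Weyl group. Let $T$ be a maximal torus of $H$ defined over a field $k\supset E$. The group $\Gal(k)$ acts on $V(T)$ through a homomorphism $\rho_T\colon\Gal(k)\to W$. It is well defined up to conjugation and is called the \emph{type} of $T$. A maximal $E$-torus $T$ is \emph{generic over $E$} if $\rho_T(\Gal(E))=W$. If $H$ is simple and $T$ is generic, then $V(T)$ is a nontrivial simple $\Gal(E)$-module.

We use three known facts.

\begin{enumerate}
\item[(a)] Every continuous homomorphism $\Gal(k)\to W$ is the type of some maximal $k$-torus of $H$ (Gille \cite{Gi}, Raghunathan \cite{Ra}).
\item[(b)] Given a finite subset of $E$, there are infinitely many primes $p$ for which some embedding $E\hookrightarrow\Q_p$ takes it into $\Z_p$ (Cassels \cite{Ca}).
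\item[(c)] Let $T$ be a maximal torus of a semi-simple group $G$ over a local field $k$ of characteristic zero. The $G(k)$-conjugates of the regular elements of $T(k)$ form an open set $\mathcal U(T)$, which meets every neighborhood of $1$. The analogous subset of the Lie algebra is open and nonempty. (The conjugation map is a submersion at regular elements.)
\end{enumerate}

\begin{lemma}\label{L:Jordan}
For each $s\in W$, fix an embedding $E\hookrightarrow\Q_{p_s}$. There are maximal $\Q_{p_s}$-tori $T_s$ of $H$ with the following property: a maximal $E$-torus $T$ that is $H(\Q_{p_s})$-conjugate to $T_s$ for every $s$ is generic over $E$.
\end{lemma}

\begin{proof}
By (a), we can take for $T_s$ a torus whose type is the unramified homomorphism sending the Frobenius to $s$. Then $\rho_T(\Gal(E))$ meets every conjugacy class of $W$. By Jordan's lemma, no proper subgroup of a finite group does so.
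\end{proof}

\begin{prop}\label{P:element}
Every finitely generated Zariski-dense subgroup $\Gamma\subset H(E)$ contains a regular semi-simple element whose connected centralizer is generic over $E$.
\end{prop}

\begin{proof}
Realize $H$ in $\mathrm{GL}_N$. By (b), there are distinct primes $p_s$ $(s\in W)$ and embeddings $E\hookrightarrow\Q_{p_s}$ such that $\Gamma\subset\mathrm{GL}_N(\Z_{p_s})$. After passing to a subgroup of finite index, the closure $\Gamma_s$ of $\Gamma$ in $H(\Q_{p_s})$ is a pro-$p_s$ group for every $s$.

The Lie algebra of the $p_s$-adic Lie group $\Gamma_s$ is stable under $\Ad\Gamma$, so it is an ideal in that of $H(\Q_{p_s})$. It projects nontrivially to each simple factor, because the corresponding projection of $\Gamma_s$ is compact and infinite. Hence $\Gamma_s$ is open, and by (c) there is $\gamma_s\in\Gamma\cap\mathcal U(T_s)$, with $T_s$ as in Lemma \ref{L:Jordan}.

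Choose integers $n_s$ that are $p_s$-adically close to $1$ and $p_{s'}$-adically close to $0$ for all $s'\ne s$. The product $\gamma=\prod_s\gamma_s^{n_s}$, taken in any order, is close to $\gamma_s$ in $\Gamma_s$ for every $s$. So it lies in every $\mathcal U(T_s)$, and Lemma \ref{L:Jordan} applies.
\end{proof}

\begin{prop}\label{P:torus}
Let $G$ be an adjoint group over a number field $K$, split by a finite extension $E$. Let $S$ be a finite set of places of $K$, and let $T_v$ be a maximal $K_v$-torus of $G$ for each $v\in S$. Then some maximal $K$-torus of $G$ is generic over $E$ and $G(K_v)$-conjugate to $T_v$ for all $v\in S$.
\end{prop}

\begin{proof}
Choose embeddings $E\hookrightarrow\Q_{p_s}$, with distinct primes $p_s$ lying below no place of $S$. Each of them defines a place of $K$ with completion $\Q_{p_s}$. By (c) and weak approximation in the $K$-vector space $\operatorname{Lie}G$, there is a regular semi-simple element of $\operatorname{Lie}G$ whose centralizer is locally conjugate to each $T_v$ and each $T_s$. Apply Lemma \ref{L:Jordan}.
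\end{proof}

\section{From lengths to tori}\label{S:lengths}

The purpose of this section is to turn the failure of \cT{1} into a statement about tori. Schanuel's conjecture asserts that
\[
\trdeg_\Q\Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})\geqslant n
\]
whenever $z_1,\dots,z_n\in\C$ are linearly independent over $\Q$.

Put $k=K_1K_2$, and let $\bar k$ be its algebraic closure in $\C$. For semi-simple $\gamma\in\Gamma_i$, let $\Lambda(\gamma)\subset\R$ be the $\Q$-span of the numbers $\log|\alpha(\gamma)|$. Let $\Lambda_i$ be the sum of these spaces over all such $\gamma\in\Gamma_i$. Since $\Ad\gamma$ is real, $|\alpha(\gamma)|^2$ is a product of two of its eigenvalues. In particular, $e^x\in\bar k$ for all $x\in\Lambda_1+\Lambda_2$.

\begin{lemma}\label{L:Schanuel}
If \cT{1} fails, then $\Lambda_1\subset\Lambda_2+U$ for some finite-dimensional subspace $U\subset\Lambda_1+\Lambda_2$.
\end{lemma}

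\begin{proof}
For a finite-dimensional subspace $B\subset\Lambda_1+\Lambda_2$, consider the defect
\[
\dim_\Q B-\trdeg_\Q\Q(B).
\]
It does not decrease when $B$ grows, and by Schanuel's conjecture it is at most $\trdeg_\Q k$. Choose $U$ with the largest possible defect. Since \cT{1} fails, $\cF_1\cF_2/\cF_2$ has a finite transcendence basis $\lambda(\gamma_1),\dots,\lambda(\gamma_m)$ with $\gamma_j\in\Gamma_1$. Enlarge $U$ so that it contains every $\Lambda(\gamma_j)$, and put $B=\Lambda_2+U$. Then:

\begin{enumerate}
\item[(i)] every element of $\cF_1$ is algebraic over $\Q(B)$, by \eqref{E:length};
\item[(ii)] elements of $\Lambda_1$ that are linearly independent modulo $B$ are algebraically independent over $\Q(B)$.
\end{enumerate}
Indeed, if (ii) failed, then adjoining the elements in question to a suitable finite-dimensional space between $U$ and $B$ would increase the defect.

Now let $\gamma\in\Gamma_1$ be semi-simple, and let $x=(x_1,\dots,x_r)$ be a basis of $\Lambda(\gamma)$ modulo $B$. Write $\log|\alpha(\gamma)|=\ell_\alpha(x)+b_\alpha$, with rational linear forms $\ell_\alpha$ and $b_\alpha\in B$. By (i), the number
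\[
\lambda(\gamma)^2=\sum_\alpha(\ell_\alpha(x)+b_\alpha)^2
\]
is algebraic over $\Q(B)$. By (ii), the right-hand side must be constant as a polynomial in $x$. Its quadratic part $\sum\ell_\alpha^2$ therefore vanishes, and so does every $\ell_\alpha$. Thus $\Lambda(\gamma)\subset B$.
\end{proof}

\begin{prop}\label{P:key}
Suppose that \cT{1} fails. There is a finite extension $E$ of $k$, splitting $\cG_1$ and $\cG_2$, with the following property. Let $T_1$ be a maximal $K_1$-torus of $\cG_1$ that is generic over $E$ and contains a nontrivial element of $\Gamma_1$. Then there are a maximal $K_2$-torus $T_2$ of $\cG_2$ and an embedding of $\Gal(k)$-modules $V(T_1)\hookrightarrow V(T_2)$.
\end{prop}

\begin{proof}
Let $E/k$ be a finite Galois extension that splits both groups and contains $e^x$ for all $x$ in a basis of $U$. We work in the $\Gal(k)$-module $\bar k^\times\otimes\Q$. For a $k$-torus $T$ and $\gamma\in T(k)$, evaluation at $\gamma$ is an equivariant map from $V(T)$ to this module. Call its image $V_\gamma$.

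Take $1\ne\gamma\in\Gamma_1\cap T_1$ and a root $\alpha$ with $|\alpha(\gamma)|\ne1$. The number $|\alpha(\gamma)|^2$ gives a nonzero element of $V_\gamma$. By Lemma \ref{L:Schanuel}, this element belongs to a submodule
\begin{equation}\label{E:sum}
(E^\times\otimes\Q)+V_{\delta_1}+\dots+V_{\delta_m},
\end{equation}
where each $\delta_j\in\Gamma_2$ lies in a maximal $K_2$-torus of $\cG_2$. As $V(T_1)$ is simple, $V_\gamma$ is isomorphic to $V(T_1)$ and is contained in \eqref{E:sum}. So it is a subquotient of one of the summands. It is not a subquotient of the first, on which $\Gal(E)$ acts trivially. Hence it is a subquotient of $V(T_2)$, where $T_2$ is the torus containing some $\delta_j$. By Maschke's theorem it embeds in $V(T_2)$.
\end{proof}

\section{The trace field}\label{S:field}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem \ref{T:1}]
Suppose that \cT{1} fails. Let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_d$ be automorphisms of $\C$ over $K_2$ with distinct restrictions to $K_1$. We can take $d=[K_1K_2:K_2]$ if this degree is finite, and $d$ arbitrarily large otherwise. So it suffices to show that $w_1^{\,d}$ divides $w_2$.

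Let $E$ be as in Proposition \ref{P:key}. The group $H=\prod_j\sigma_j\cG_1$ is split over the finitely generated field $E'=\sigma_1(E)\cdots\sigma_d(E)$. Embed $\Gamma_1$ in $H(E')$ by $\gamma\mapsto(\sigma_j\gamma)_j$. The Zariski closure of the image maps onto each factor, and the factors are simple. If the closure were proper, then by Goursat's lemma its projection to some pair of factors $j\ne l$ would be the graph of an isomorphism. This would give $\sigma_j(\Tr\Ad\gamma)=\sigma_l(\Tr\Ad\gamma)$ for all $\gamma\in\Gamma_1$, contrary to the choice of the $\sigma_j$. So the image is Zariski-dense.

By Proposition \ref{P:element}, there is a regular semi-simple $\gamma\in\Gamma_1$, with connected centralizer $T_1$, such that $\prod_j\sigma_jT_1$ is generic over $E'$. The splitting field of this product thus has degree $w_1^{\,d}$ over $E'$. Moreover, $T_1$ is generic over $E'$, hence over $E$.

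Let $T_2$ be given by Proposition \ref{P:key}, and let $N$ be its splitting field over $K_2$. Then $T_1$ splits over $EN$. Since $N/K_2$ is Galois, $\sigma_j(N)=N$, so every $\sigma_jT_1$ splits over $E'N$. Therefore $w_1^{\,d}$ divides $[E'N:E']$. Finally, $\cG_2$ is split over $E'$, so $\Gal(E'N/E')$ embeds in its Weyl group, and $[E'N:E']$ divides $w_2$.
\end{proof}

\section{Arithmetic groups}\label{S:arith}

From now on $\Gamma_1$ and $\Gamma_2$ are arithmetic. This means that $\Gamma_i$ is commensurable with the group of integral points of a form of $G_i$ over a number field contained in $\R$. That field is $K_i$ \cite[Lemma 2.6]{PR09}. We pass to a subgroup of finite index, which affects none of our statements, and take this form to be $\cG_i$.

Let $v_0$ denote the place given by $K_i\subset\R$. The group $\cG_i$ is isotropic at $v_0$ and, as $\Gamma_i$ is discrete, anisotropic at all other archimedean places. We recall two standard properties of tori. A homomorphism of tori over a number field sends an element of an arithmetic subgroup to an element having a power in any given arithmetic subgroup. Also, by Dirichlet's theorem \cite[Theorem 5.12]{PlR}, a $K_i$-anisotropic torus that is isotropic at $v_0$ has infinite arithmetic subgroups.

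In the next three statements we assume that
\begin{equation}\label{E:standing}
w_1=w_2,\qquad K_1=K_2=:K,\qquad\text{and \cT{1} fails.}
\end{equation}

\begin{prop}\label{P:share}
Let $S\ni v_0$ be a finite set of places of $K$. For $v\in S$ let $T_v$ be a maximal $K_v$-torus of $\cG_1$, with $T_{v_0}$ isotropic. Then there are maximal $K$-tori $T_i\subset\cG_i$ and an isomorphism of $\Gal(K)$-modules $\phi\colon V(T_1)\to V(T_2)$ such that:
\begin{enumerate}
\item[(i)] $T_1$ is $\cG_1(K_v)$-conjugate to $T_v$ for all $v\in S$;
\item[(ii)] $\phi$ carries the Weyl group $W_1$ of $T_1$ onto the Weyl group $W_2$ of $T_2$, and the lines spanned by roots of $T_1$ onto those spanned by roots of $T_2$.
\end{enumerate}
If one of the root systems is simply laced, we can arrange that $\phi$ maps the roots of $T_1$ onto the roots of $T_2$.
\end{prop}

\begin{proof}
Let $E$ be as in Proposition \ref{P:key}. Proposition \ref{P:torus} gives a torus $T_1$ that satisfies (i) and is generic over $E$. It is $K$-anisotropic and isotropic at $v_0$, so it contains a nontrivial element of $\Gamma_1$. Proposition \ref{P:key} now gives $T_2$ and an embedding $\phi$.

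The group $\Gal(E)$ acts on $V(T_2)$ through a subgroup of $W_2$ that has $W_1$ as a quotient. Since $w_1=w_2$, this subgroup is $W_2$. Hence $V(T_2)$ is simple, $\phi$ is bijective, and $\phi W_1\phi^{-1}=W_2$. The lines spanned by roots are the $(-1)$-eigenspaces of the reflections in the Weyl group, which proves (ii).

An irreducible root system is simply laced exactly when its roots form one orbit of the Weyl group, or equivalently when all reflections are conjugate. So if one system is simply laced then both are, and it suffices to scale $\phi$ so that one root goes to a root.
\end{proof}

Taking tori $T_v$ that contain maximal $K_v$-split tori, and comparing the $\Gal(K_v)$-invariants in $V(T_1)$ and $V(T_2)$, we obtain the following.

\begin{cor}\label{C:rank}
We have $\rk_{K_v}\cG_1\leqslant\rk_{K_v}\cG_2$ for every place $v$. If \cT{2} also fails, these ranks are equal.
\end{cor}

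The next proposition is what removes the local case analysis.

\begin{prop}\label{P:twist}
Suppose that one of the root systems is simply laced. For every place $v$ let $T_v$ be a maximal $K_v$-torus of $\cG_1$, with $T_{v_0}$ isotropic. Then $\cG_2\simeq{}_\xi\cG_1$ for some $\xi\in H^1(K,\cG_1)$ such that $\xi_v$ comes from $H^1(K_v,T_v)$ for every $v$.
\end{prop}

\begin{proof}
Apply Proposition \ref{P:share} with a finite set $S\ni v_0$ outside of which both groups are quasi-split \cite[Theorem 6.7]{PlR}. The groups are adjoint, so $\phi$ defines a $K$-isomorphism $T_1\to T_2$ that respects roots. It extends to an isomorphism $f\colon\cG_1\to\cG_2$ over $\bar K$. For $\sigma\in\Gal(K)$, the automorphism $f^{-1}\circ{}^\sigma\!f$ is the identity on $T_1$, so it is conjugation by an element of $T_1(\bar K)$. Thus $\cG_2\simeq{}_\xi\cG_1$ with $\xi$ coming from $H^1(K,T_1)$.

For $v\in S$, the tori $T_1$ and $T_v$ are conjugate over $K_v$, so their cohomology has the same image in $H^1(K_v,\cG_1)$. For $v\notin S$, the class $\xi_v$ is trivial. Indeed, both groups are quasi-split over $K_v$, so $\xi_v$ comes from a Borel subgroup, and hence from a maximal torus in it. The simple roots form a Galois-stable basis of the characters of that torus, so its $H^1$ vanishes by Hilbert's Theorem 90.
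\end{proof}

We also need a local-global principle. Let $G$ be an adjoint group over a number field $K$. Let $\widetilde G$ be its simply connected cover, $Z$ the center of $\widetilde G$, and $\partial$ the coboundary map to $H^2(\,\cdot\,,Z)$. We use the following classical results \cite[Theorems 6.4, 6.22, Propositions 6.12, 6.17]{PlR}.

\begin{enumerate}
\item[(H1)] For finite $v$, the map $\partial\colon H^1(K_v,G)\to H^2(K_v,Z)$ is injective, because simply connected groups over $K_v$ have trivial $H^1$.
\item[(H2)] The map $H^1(K,G)\to\prod_vH^1(K_v,G)$ is injective.
\item[(H3)] If a $K$-torus $T$ is anisotropic at some place, then $H^2(K,T)\to\prod_vH^2(K_v,T)$ is injective.
\item[(H4)] For any $K$-torus $T$, the map $H^1(K,T)\to\prod_{v\mid\infty}H^1(K_v,T)$ is surjective.
\end{enumerate}

\begin{lemma}\label{L:Hasse}
Let $T$ be a maximal $K$-torus of $G$ that is anisotropic at some place, and let $\xi\in H^1(K,G)$. If $\xi_v$ comes from some $\zeta_v\in H^1(K_v,T)$ for every $v$, then $\xi$ comes from $H^1(K,T)$.
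\end{lemma}

\begin{proof}
Let $\widetilde T\subset\widetilde G$ be the preimage of $T$. Over $K$ and over each $K_v$ we have the exact sequence
\[
H^1(\widetilde T)\to H^1(T)\xrightarrow{\ \partial\ }H^2(Z)\to H^2(\widetilde T).
\]
The image of $\partial\xi$ in $H^2(K,\widetilde T)$ is locally trivial, hence trivial by (H3). So $\partial\xi=\partial\eta$ for some $\eta\in H^1(K,T)$. Each difference $\zeta_v-\eta_v$ then comes from $H^1(K_v,\widetilde T)$. By (H4), we can alter $\eta$ by a class from $H^1(K,\widetilde T)$ so that $\eta_v=\zeta_v$ for all archimedean $v$. The image of $\eta$ in $H^1(K,G)$ now agrees with $\xi$ at the archimedean places, and by (H1) at the finite places as well. By (H2) it equals $\xi$.
\end{proof}

\section{Groups of the same type}\label{S:same}

In Theorems \ref{T:2} and \ref{T:3} both \cT{1} and \cT{2} fail. So, by Theorem \ref{T:1}, the assumptions \eqref{E:standing} hold, also with the indices interchanged.

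\begin{proof}[Proof of Theorem \ref{T:3}]
Let $\gamma\in\Gamma_1$ be nontrivial and semi-simple, and let $T$ be a maximal $K$-torus of $\cG_1$ containing it. Since $\lambda(\gamma)>0$, the torus $T$ is isotropic at $v_0$. Since $K\ne\Q$, there is another archimedean place, and $T$ is anisotropic there.

Apply Proposition \ref{P:twist} with $T_v=T$ for all $v$, and then Lemma \ref{L:Hasse}. We find that $\cG_2$ is the twist of $\cG_1$ by a cocycle with values in $T$. Such a twist changes neither $T$ nor its roots. So $\gamma$ may be viewed as an element of $\cG_2(K)$ with the same root values, and one of its powers lies in $\Gamma_2$. Hence $\lambda(\gamma)\in\Q\cdot L(M_2)$. This shows that $\Q\cdot L(M_1)\subset\Q\cdot L(M_2)$, and the opposite inclusion follows by symmetry.
\end{proof}

(The argument proves a one-sided statement as well: for groups of the same simply laced type with $K_1=K_2\ne\Q$, condition \cT{1} fails if and only if $\Q\cdot L(M_1)\subset\Q\cdot L(M_2)$.)

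\begin{proof}[Proof of Theorem \ref{T:2}]
It suffices to show that $\cG_1\simeq\cG_2$ over $K$. Such an isomorphism induces an isometry of the symmetric spaces and takes $\Gamma_1$ to a group commensurable with $\Gamma_2$. By (H2), it is enough to write $\cG_2\simeq{}_\xi\cG_1$ with $\xi\in H^1(K,\cG_1)$ locally trivial. We know from Corollary \ref{C:rank} that the two groups have the same rank over every $K_v$.

In types $A_1$, $B_n$, $C_n$, $E_7$, $E_8$, $F_4$ and $G_2$ all automorphisms are inner, so $H^1$ classifies the forms. Over a local field, an adjoint group of one of these types is determined by its type and rank \cite{Ti}. This settles these cases.

In type $D_{2n}$, take $\xi$ from Proposition \ref{P:twist}, with each $T_v$ containing a maximal $K_v$-split torus. Fix $v$ with $K_v\ne\C$. Let $H$ be the centralizer of that split torus, $C$ the center of $H$, and $\bar H=H/C$. Represent $\xi_v$ by a cocycle $\zeta$ with values in $T_v\subset H$. The split torus is unchanged by the twist, and it remains maximal because the ranks are equal. So both $\bar H$ and ${}_\zeta\bar H$ are anisotropic.

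It follows that $\zeta$ is trivial in $H^1(K_v,\bar H)$. For $K_v=\R$, this is the fact that the compact real forms of a complex semi-simple group are conjugate under inner automorphisms. For finite $v$, the tables of \cite{Ti} show that the anisotropic kernel of a group of type $D_{2n}$ has only components of type $A_1$. So $\bar H$ is a product of groups $R_{F/K_v}\mathrm{PGL}_1(D)$, with $D$ the quaternion division algebra over a local field $F$. The only nontrivial class in $H^1(F,\mathrm{PGL}_1(D))$ gives the split form, and so cannot occur.

The class of $\zeta$ in $H^1(K_v,H)$ therefore comes from $H^1(K_v,C)$. Choose simple roots of $T_v$ adapted to a minimal parabolic $K_v$-subgroup with Levi subgroup $H$. As $\cG_1$ is adjoint, the simple roots that are not roots of $H$ restrict to a basis of $X(C)$, and $\Gal(K_v)$ permutes this basis. Hence $H^1(K_v,C)=0$, and $\xi_v$ is trivial.
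\end{proof}

\section{Groups of types $B_n$ and $C_n$}\label{S:BC}

Here we assume the hypotheses of Theorem \ref{T:4}. Once again $K_1=K_2=K$, and the local ranks of $\cG_1$ and $\cG_2$ agree. We realize both root systems in $\Q^n$. Their roots are the $\pm e_a\pm e_b$ $(a<b)$, together with the $\pm e_a$ for $B_n$ and the $\pm2e_a$ for $C_n$. They have the same Weyl group $W$.

\begin{lemma}\label{L:twins}
At each place $v$, either both groups are split, or $v$ is real and both are anisotropic.
\end{lemma}

\begin{proof}
Write $\cG_1=\mathrm{SO}(q)$ with $\dim q=2n+1$. Write $\cG_2=\mathrm{PGSp}(\mathcal A,\tau)$, where $\mathcal A$ is a central simple algebra with a symplectic involution $\tau$. If $q$ is anisotropic at $v$, then $v$ is real and both ranks are zero.

Otherwise $q$ contains a hyperbolic plane over $K_v$. So $\cG_1$ has a maximal $K_v$-torus $T_v$ with a short root fixed by $\Gal(K_v)$. Apply Proposition \ref{P:share} with this $T_v$. In each root system the root lines form two $W$-orbits, of sizes $n$ and $n(n-1)\ne n$. Hence $\phi$ takes the lines $\Q e_a$ to the lines $\Q e_a$, and $\Gal(K_v)$ fixes some $e_a\in V(T_2)$. This $e_a$ is a weight of multiplicity one in the standard representation of $\mathrm{Sp}_{2n}$. The projection onto its weight space is a Galois-invariant idempotent of rank one in $\mathcal A\otimes\overline{K_v}$. Thus $\mathcal A$ is split over $K_v$, and so is $\cG_2$. By the equality of ranks, $\cG_1$ is split too.
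\end{proof}

\begin{proof}[Proof of Theorem \ref{T:4}]
Let $\{i,j\}=\{1,2\}$. Let $\gamma\in\Gamma_i$ be nontrivial and semi-simple, and let $T$ be a maximal $K$-torus of $\cG_i$ containing it. The group $\Gal(K)$ acts on $V(T)=\Q^n$ through a homomorphism $\rho$ to $W$. Let $H$ be the split form of $\cG_j$, and write $\cG_j\simeq{}_\xi H$ with $\xi\in H^1(K,H)$. By fact (a) of \S\ref{S:gen}, $H$ has a maximal $K$-torus $T'$ of type $\rho$.

We claim that $\xi$ comes from $H^1(K,T')$. At a place where both groups are split, $\xi_v$ is trivial. If all places are of this kind, then $\xi$ is trivial by (H2). At any other place $v$, Lemma \ref{L:twins} shows that $K_v=\R$ and that $\cG_j$, $T$, and hence $T'$, are anisotropic. Some Cartan involution of $H$ then fixes $T'$ pointwise, so it is conjugation by an element of order two in $T'$. Twisting by this element gives the compact form, so $\xi_v$ comes from $H^1(K_v,T')$. Lemma \ref{L:Hasse} now proves the claim.

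Thus $T'$ is a maximal $K$-torus of $\cG_j$, with the same roots as in $H$. An integer multiple of the identity map $V(T')=\Q^n=V(T)$ defines a $K$-isogeny $T\to T'$, and some power $\gamma'$ of the image of $\gamma$ lies in $\Gamma_j$. Define $x\in\R^n$ by $\log|\chi(\gamma)|=\langle\chi,x\rangle$ for $\chi\in X(T)$. The corresponding vector for $\gamma'$ is $mx$, for some integer $m>0$. Now
\[
\sum_{\alpha\in B_n}\langle\alpha,x\rangle^2=(4n-2)\|x\|^2,\qquad
\sum_{\alpha\in C_n}\langle\alpha,x\rangle^2=(4n+4)\|x\|^2 .
\]
Put $c_1=\sqrt{4n-2}$ and $c_2=\sqrt{4n+4}$. Then $\lambda(\gamma')/c_j=m\,\lambda(\gamma)/c_i$. This holds for both choices of $i$, so $\Q\cdot L(M_2)=(c_2/c_1)\cdot\Q\cdot L(M_1)$.
\end{proof}

\section{Compact and noncompact spaces}

By Godement's criterion, $M_i$ is compact exactly when $\cG_i$ is $K_i$-anisotropic.

\begin{proof}[Proof of Theorem \ref{T:5}]
Suppose that \cT{1} fails. We show that $\cG_2$ is $K_2$-isotropic. The group $\cG_1$ is isotropic, so $v_0$ is the only archimedean place of $K_1$, and $K_1=\Q$. Propositions \ref{P:torus} and \ref{P:key} give an $\R$-isotropic $\Q$-torus $T_1\subset\cG_1$ and a $K_2$-torus $T_2\subset\cG_2$ with $V(T_1)\hookrightarrow V(T_2)$ over $K_2$. Hence $\cG_2$ is isotropic at every archimedean place of $K_2$. So $K_2=\Q$, and \eqref{E:standing} holds.

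An absolutely simple $\Q$-group that is not simply laced and is isotropic over $\R$ is isotropic over $\Q$ \cite[Corollary 7.4]{PR09}. So we may assume that $\cG_2$ is simply laced. Choose a proper parabolic $\Q$-subgroup $P\subset\cG_1$ and a $\Q$-isotropic maximal torus $T\subset P$. Apply Proposition \ref{P:twist} with $T_v=T$ for all $v$. Every $\xi_v$ comes from $H^1(\Q_v,P)$, so the twisted variety ${}_\xi(\cG_1/P)$ has points over all completions. Projective homogeneous varieties satisfy the Hasse principle \cite{Ha}, so it has a rational point. This point is a proper parabolic $\Q$-subgroup of $\cG_2$.
\end{proof}

\end{document}
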